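\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title{Shells have rational singularities when $\dim V\geq 2\dim G$}
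\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex reductive group, $V$ a $G$-module, and $N$ the zero fiber of the moment map on $V\oplus V^*$. We prove that $N$ is a complete intersection with rational singularities if $\codim V^H\geq 2\dim H$ for every connected normal subgroup $H$ of $G^0$. For $G$ simple and $V^G=0$, this is the inequality $\dim V\geq 2\dim G$. The constant $2$ is optimal, and for irreducible modules of simple groups of rank at least $25$ the condition is also necessary. The method applies to arbitrary quadrics: a semistable linear system of $g$ quadrics in at least $4g$ variables defines a complete intersection with rational singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex reductive group with identity component $G^0$ and Lie algebra $\g$, and let $V$ be a $G$-module. The moment map $\mu\colon V\oplus V^*\to\g^*$ is defined by $\mu(v,\xi)(A)=\xi(Av)$. The scheme $N=\mu^{-1}(0)$ is the \emph{shell} of $V$, and $N\git G$ is the complex symplectic quotient.

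Herbig, Schwarz and Seaton proved in \cite{HSS20} that $N\git G$ has symplectic singularities and is graded Gorenstein if $V$ is $3$-large. For tori and for some $\SL_2$-modules they found that the shell itself has rational singularities. In \cite{HSS24} they asked when this stronger property holds. The purpose of this paper is to show that it follows from a count of dimensions, and to find the best constant in that count.

As in \cite{AA16}, a morphism is called \emph{FRS} if it is flat and its fibers are reduced with rational singularities. The map $\mu$ is FRS exactly when $N$ has codimension $\dim G$ and rational singularities (Lemma \ref{lem:open}). All subgroups below are closed.

\begin{theorem}\label{thm:main}
Suppose that
\begin{equation}\label{eq:main}
\codim V^H\geq 2\dim H\quad\text{for every connected normal subgroup $H$ of $G^0$.}
\end{equation}
\begin{enumerate}
\item[(i)] The moment map is FRS. In particular, $N$ is a reduced and irreducible complete intersection with rational singularities.
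\item[(ii)] The quotient $N\git G$ is a graded Gorenstein variety with symplectic singularities.
\item[(iii)] If the inequality in \eqref{eq:main} is strict for all $H\neq\{e\}$, then $N$ is factorial.
\end{enumerate}
Statements {\rm(i)} and {\rm(ii)} remain true with $V\oplus V^*$ replaced by any symplectic $G$-module $U$ such that $\codim U^H\geq4\dim H$ for all such $H$.
\end{theorem}

If every irreducible summand of $V$ is a faithful $\g$-module, then \eqref{eq:main} is the single inequality $\dim V\geq2\dim G$. The constant $2$ cannot be lowered. Indeed, for sums of copies of the natural module of $\GL_n$, $\SO_n$ or $\Sp_{2n}$, condition \eqref{eq:main} is \emph{equivalent} to $\mu$ being FRS (Example \ref{ex:classical}). For an arbitrary module, it is within a factor $2$ of the necessary condition \eqref{eq:nec}.

Much of the earlier work concerns $V=\g^{\oplus p}$ for semisimple $G$, because of its connection with representations of surface groups. Aizenbud and Avni \cite{AA16} proved that $\mu$ is FRS for large $p$. Their bound was lowered by Kapon \cite{Kap19} and by Glazer and Hendel \cite{GH24}. The case $p\geq2$ is due to Budur \cite{Bud21} in type $A$ and to Herbig, Schwarz and Seaton \cite{HSS24} in general.

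The paper \cite{HSS24} is the closest to the present one. It treats the classical representations, and it shows that for a fixed semisimple $G$, all but finitely many modules whose irreducible summands are faithful $\g$-modules have an FRS moment map. Its main sufficient criterion requires, for every symplectic slice representation, a bound on the dimensions of the linear subspaces of a null cone. Theorem \ref{thm:main} involves no slices. It contains the result for $\g^{\oplus p}$, $p\geq2$, and it replaces the finiteness statement by an explicit and optimal bound.

For irreducible modules of simple groups, we obtain a complete answer apart from finitely many pairs $(V,G)$.

\begin{theorem}\label{thm:simple}
Let $G$ be simple of rank at least $25$ and let $V$ be an irreducible $G$-module. Then $\mu$ is FRS if and only if $\dim V\geq2\dim G$.
\end{theorem}

The proof of necessity includes a family of shells that are normal complete intersections and do not have rational singularities; see Proposition \ref{prop:sym}.

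Theorem \ref{thm:main} comes from a result about quadrics in which no group action is given. Call a $g$-dimensional space of quadratic forms on $\C^n$ \emph{semistable} if its Pl\"ucker point is semistable for $\SL_n$.

\begin{theorem}\label{thm:quadrics}
If $n\geq4g$, then every semistable $g$-dimensional space of quadratic forms on $\C^n$ defines a reduced and irreducible complete intersection of codimension $g$ with rational singularities. The constant $4$ is optimal.
\end{theorem}

Our last result concerns quivers. Wyss treated the dimension vector $(1,\dots,1)$, and Vernet \cite{Ver24} treated quivers with at least two loops at each vertex and an arrow between any two vertices; see \cite{Ver24} for the history and \cite{CSYZ26} for applications to vertex algebras. The following statement needs no loops. Here $(\cdot,\cdot)$ is the symmetrized Euler form, $\epsilon_i$ is the coordinate vector of the vertex $i$, and $G=\prod_i\GL_{d_i}/\C^\times$.

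\begin{theorem}\label{thm:quiver}
Let $Q$ be a connected quiver and $d$ a dimension vector with all $d_i\geq2$. Suppose that $(d,\epsilon_i)\leq-2d_i$ for every vertex $i$, with strict inequality at the vertices that carry exactly one loop. Then the moment map of $(Q,d)$ is FRS.
\end{theorem}

We do not classify the FRS moment maps that violate \eqref{eq:main}, and we do not address \cite[Conjecture 1.2]{HSS20} for such modules.

Like \cite{Bud21,HSS24}, we use Musta\c{t}\u{a}'s criterion in terms of jet schemes. Instead of stratifying the jets of $N$, we stratify the jets of $\g$ by rank. A tangent space estimate reduces all orders of jets at once to an inequality about linear subspaces of $V\oplus V^*$. That inequality is then proved by taking the trace of a Casimir operator.

Several ingredients have precedents. Ranks over truncated rings underlie Rossmann's zeta functions \cite{Ros18}, and Heath-Brown \cite{HB10} combines Gauss sums with rank counts for systems of quadrics. The trace estimate is in the spirit of \cite{AVE67} and of Derksen's $G$-stable rank \cite{Der22}. The choice of metric in Lemma \ref{lem:scale} adapts Barthe's scaling argument \cite{Bar98}, and the use of degenerations follows \cite{AA16}.

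The paper is arranged as follows. Section \ref{sec:back} fixes notation and states the results that we quote. Section \ref{sec:aux} treats general systems of quadrics and proves Theorem \ref{thm:quadrics}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Sections \ref{sec:simple} and \ref{sec:quiver} deal with simple groups and quivers, respectively.

\section{Background and definitions}\label{sec:back}

Dimensions are complex dimensions, and the empty set has dimension $-\infty$.

\subsection{Modularity}

Let $V_{(r)}$ be the set of points of $V$ with isotropy group of dimension $r$. For $k\geq1$, the module $V$ is \emph{$k$-modular} if $\codim V_{(r)}\geq r+k$ for all $r\geq1$. Consider
\[
I=\{(A,v)\in\g\times V: A\neq0,\ Av=0\}.
\]
Projection to $V$ shows that $V$ is $k$-modular if and only if $\dim I\leq\dim V-k$. Projection to $\g$ shows that this is equivalent to
\begin{equation}\label{eq:modular}
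\dim\{A\in\g\smallsetminus\{0\}:\rank(A|_V)=\rho\}\leq\rho-k\quad\text{for all }\rho\geq0.
\end{equation}

The shell is reduced and irreducible of codimension $\dim G$ if and only if $V$ is $1$-modular. It is factorial if $V$ is $2$-modular. See \cite[Proposition 3.2]{HSS20}, \cite[Proposition 6]{Avr81} and \cite[Section 2.2]{HSS24}.

If $H$ is a subgroup of positive dimension with Lie algebra $\h$, then $I$ contains $(\h\smallsetminus\{0\})\times V^H$. Hence, when $\mu$ is FRS,
\begin{equation}\label{eq:nec}
\codim V^H>\dim H .
\end{equation}

\subsection{Systems of quadrics}

A \emph{system} on a vector space $U$ is a linear subspace $\fa$ of the space $S^2U^*$ of symmetric bilinear forms. It defines a map
\[
\mu_\fa\colon U\to\fa^*,\qquad \mu_\fa(x)(q)=\tfrac12q(x,x),
\]
whose zero scheme we denote by $N_\fa$. We say that $\fa$ is FRS if $\mu_\fa$ is. A \emph{degeneration} of $\fa$ is a point of the closure of its $\GL(U)$-orbit in the Grassmannian.

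Let $(U,\omega)$ be a symplectic $G$-module on which $\g$ acts faithfully. The forms $q_A(x,y)=\omega(Ax,y)$, $A\in\g$, make up a system $\fa(U,G)\simeq\g$, and the associated map is the moment map. If $U=V\oplus V^*$, then $\rank q_A=2\rank(A|_V)$.

\begin{lemma}\label{lem:open}
If $N_\fa$ has codimension $\dim\fa$ and rational singularities, then $\fa$ is FRS. If some degeneration of $\fa$ is FRS, then so is $\fa$.
\end{lemma}

\begin{proof}
Let $g=\dim\fa$, and let $S$ be an open subset of the Grassmannian on which the tautological bundle is trivial. We get a morphism of smooth varieties
\[
\Phi\colon U\times S\to\C^g\times S,\qquad (x,\mathfrak b)\mapsto(\mu_{\mathfrak b}(x),\mathfrak b).
\]
It is flat wherever its fibers have codimension $g$ in $U$. By Elkik's theorem \cite[Th\'eor\`eme 4]{Elk78}, the points at which $\Phi$ is flat and the fiber has a rational singularity form an open set. This set is stable under scaling in $U$. So if it contains $(0,\mathfrak b)$, it contains $U\times\{\mathfrak b\}$. This proves the first statement, and shows that the FRS systems form an open subset of the Grassmannian. That subset is $\GL(U)$-stable, which gives the second statement.
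\end{proof}

\subsection{Jet schemes}

For $m\geq0$ put $R=\C[t]/(t^{m+1})$, $U_R=U\otimes R$ and $\fa_R=\fa\otimes R$. An element $q\in\fa_R$ is a symmetric $R$-bilinear form on $U_R$. Let $[q]$ be the $\C$-bilinear form on $U_R$ given by the coefficient of $t^m$ in $q(x,y)$.

The forms $[q]$ make up a system $\fa_m$ on $U_R$ of dimension $(m+1)\dim\fa$. Its zero scheme is the $m$th jet scheme of $N_\fa$, because $q(x,x)=0$ in $R$ if and only if $[t^jq](x,x)=0$ for all $j$. The first jet scheme is the union of the Zariski tangent spaces of $N_\fa$.

\begin{theorem}[Musta\c{t}\u{a} {\cite[Theorem 0.1]{Mus01}}]\label{thm:mustata}
A reduced and irreducible local complete intersection over $\C$ has rational singularities if and only if all of its jet schemes are irreducible.
\end{theorem}

\section{Auxiliary results}\label{sec:aux}

In this section $\fa$ is a system of dimension $g$ on a space $U$ of dimension $n$. For a subspace $E\subset U$, let
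\[
\fa(E)=\{q\in\fa: q(x,y)=0\text{ for all }x,y\in E\}.
\]
We call $E$ \emph{null} if it is contained in the radical of some nonzero element of $\fa$.

\subsection{Rank strata of jets}

Every symmetric $R$-bilinear form on $U_R$ can be diagonalized, and every unit of $R$ is a square. So in a suitable $R$-basis the form has matrix $\operatorname{diag}(t^{e_1},\dots,t^{e_n})$ with $0\leq e_i\leq m+1$. In particular, the complex algebraic group $\GL(U_R)$ has finitely many orbits on the space of these forms. The rank of $[q]$ is $\sum_i(m+1-e_i)$.

\begin{lemma}\label{lem:tangent}
Let $0\neq q\in\fa_R$, and let $O$ be its $\GL(U_R)$-orbit. There are null subspaces $E_{k_0},\dots,E_m$ of $U$, where $0\leq k_0\leq m$, such that
\[
\rank[q]=\sum_{k=k_0}^m\codim E_k\qquad\text{and}\qquad\dim_q(O\cap\fa_R)\leq\sum_{k=k_0}^m\dim\fa(E_k).
\]
\end{lemma}

\begin{proof}
Choose an $R$-basis $x_1,\dots,x_n$ in which $q=\operatorname{diag}(t^{e_i})$. The reductions $\bar x_i$ modulo $t$ form a basis of $U$. For $0\leq k\leq m$, let $E_k$ be the span of the $\bar x_i$ with $e_i>k$. Then
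\[
\sum_{k=0}^m\codim E_k=\sum_i(m+1-e_i)=\rank[q].
\]
Let $k_0=\min_ie_i$. For $k<k_0$ we have $E_k=U$ and $\fa(E_k)=0$. Write $q=t^{k_0}q_0+\cdots$ with $0\neq q_0\in\fa$. The radical of $q_0$ is $E_{k_0}$, so $E_k$ is null for $k\geq k_0$.

The tangent space of $O$ at $q$ consists of the forms $q(Xx,y)+q(x,Xy)$ with $X\in\operatorname{End}_R(U_R)$. Hence the tangent space of $O\cap\fa_R$ at $q$ is contained in
\[
T=\{p\in\fa_R: p(x_i,x_j)\in t^{\min(e_i,e_j)}R\ \text{ for all }i,j\}.
\]
Let $p=t^kp_k+t^{k+1}p_{k+1}+\cdots$ be an element of $T\cap t^k\fa_R$. Then
\[
p(x_i,x_j)\equiv t^kp_k(\bar x_i,\bar x_j)\pmod{t^{k+1}}.
\]
If $e_i>k$ and $e_j>k$, the left side vanishes modulo $t^{k+1}$. Therefore $p_k\in\fa(E_k)$. Thus the $k$th graded piece of the $t$-adic filtration of $T$ embeds in $\fa(E_k)$, and $\dim T\leq\sum_k\dim\fa(E_k)$.
\end{proof}

\subsection{A criterion in terms of subspaces}

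We pass from ranks to irreducibility by counting points over finite fields.

\begin{lemma}\label{lem:gauss}
Let $\mathfrak b$ be a system of dimension $b$ on $\C^\nu$. Suppose that for every $r>0$, the elements of $\mathfrak b$ of rank $r$ form a set of dimension less than $r/2$. Then $N_{\mathfrak b}$ is irreducible of dimension $\nu-b$.
\end{lemma}

\begin{proof}
The system is defined over a finitely generated subring of $\C$ containing $1/2$. Reduce modulo a sufficiently general maximal ideal of this ring. This preserves the dimensions of $\mathfrak b$ and of its rank strata, as well as the number and dimensions of the geometric irreducible components of $N_{\mathfrak b}$.

Let $\F$ run through the finite extensions of the residue field, and let $\psi$ be a nontrivial additive character of $\F$. Then
\[
\#N_{\mathfrak b}(\F)=|\F|^{-b}\sum_{q\in\mathfrak b(\F)}\ \sum_{x\in\F^\nu}\psi(q(x,x)).
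\]
If $q$ has rank $r$, the inner sum has absolute value $|\F|^{\nu-r/2}$, as one sees by diagonalizing $q$. For $r>0$ there are $O(|\F|^{(r-1)/2})$ such $q$. The term $q=0$ therefore dominates:
\[
\#N_{\mathfrak b}(\F)=|\F|^{\nu-b}\big(1+O(|\F|^{-1/2})\big).
\]
By the Lang--Weil estimates \cite{LW54}, there is exactly one geometric component of dimension $\nu-b$ and none of larger dimension. There is none of smaller dimension, since $N_{\mathfrak b}$ is defined by $b$ equations.
\end{proof}

\begin{proposition}\label{prop:criterion}
If $\dim\fa(E)<\frac12\codim E$ for every null subspace $E$, then $\fa$ is FRS.
\end{proposition}

\begin{proof}
Fix $m\geq0$ and $r>0$. The set of $q\in\fa_R$ with $\rank[q]=r$ is a finite union of sets $O\cap\fa_R$. By Lemma \ref{lem:tangent} and the hypothesis, it has dimension less than $r/2$. Lemma \ref{lem:gauss}, applied to $\fa_m$, shows that the $m$th jet scheme of $N_\fa$ is irreducible of dimension $(m+1)(n-g)$.

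For $m=0$, this says that $N_\fa$ is an irreducible complete intersection of dimension $n-g$. For $m=1$, it shows that the tangent space at a general point has dimension $n-g$. So $N_\fa$ is generically smooth, and it is reduced because it is Cohen--Macaulay. Now apply Theorem \ref{thm:mustata} and Lemma \ref{lem:open}.
\end{proof}

\subsection{Balanced systems}

Give $U$ a Hermitian inner product, and let $x_1,\dots,x_n$ be an orthonormal basis. Then $\fa$ has the inner product
\[
\langle p,q\rangle=\sum_{i,j}p(x_i,x_j)\overline{q(x_i,x_j)}.
\]
For an orthonormal basis $q_1,\dots,q_g$ of $\fa$, put
\[
\Omega(x)=\sum_{a=1}^g\sum_{j=1}^n|q_a(x,x_j)|^2,\qquad x\in U.
\]
This Hermitian form does not depend on the two orthonormal bases, and its trace is $g$.

\begin{definition}
Let $\kappa>0$. The system $\fa$ is \emph{$\kappa$-balanced} if, for some Hermitian inner product on $U$, we have $\Omega(x)\leq\kappa|x|^2$ for all $x\in U$.
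\end{definition}

If $\fa'$ and $\fa''$ are $\kappa$-balanced systems on $U'$ and $U''$, then $\fa'\oplus\fa''$ is a $\kappa$-balanced system on $U'\oplus U''$.

\begin{lemma}\label{lem:trace}
If $\fa$ is $\kappa$-balanced and $E$ is null, then $\dim\fa(E)\leq2\kappa\codim E-1$.
\end{lemma}

\begin{proof}
Let $c=\codim E$ and $h=\dim\fa(E)$. Choose the orthonormal bases so that $x_{c+1},\dots,x_n$ span $E$, the forms $q_1,\dots,q_h$ span $\fa(E)$, and $E$ lies in the radical of $q_1$.

For $a\leq h$, the symmetric matrix $(q_a(x_i,x_j))$ vanishes when $i,j>c$. Hence
\[
1=|q_a|^2=2\sum_{i\leq c}\sum_{j=1}^n|q_a(x_i,x_j)|^2-\sum_{i,j\leq c}|q_a(x_i,x_j)|^2 .
\]
For $a=1$, the last sum equals $1$. Summing over $a\leq h$ gives
\[
h\leq2\sum_{i\leq c}\Omega(x_i)-1\leq2\kappa c-1.\qedhere
\]
\end{proof}

Lemma \ref{lem:trace}, Proposition \ref{prop:criterion} and Lemma \ref{lem:open} together give the following.

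\begin{theorem}\label{thm:balanced}
A system that has a $\frac14$-balanced degeneration is FRS.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:quadrics}]
Let $\fa$ be semistable. The closure of the $\SL(U)$-orbit of its Pl\"ucker vector contains a nonzero vector whose orbit is closed. That vector is decomposable, so it corresponds to a degeneration of $\fa$. We may therefore assume that the orbit of $P=q_1\wedge\dots\wedge q_g$ is closed. After translating the inner product, $P$ has minimal length in its orbit; cf.\ \cite{KN79}.

Let $X$ be a traceless Hermitian operator, with orthonormal eigenvectors $x_i$ and eigenvalues $\lambda_i$. The derivative of $|e^{sX}P|^2$ at $s=0$ is $-4\sum_i\lambda_i\Omega(x_i)$, and it must vanish. Hence $\Omega$ is scalar, that is, $\Omega(x)=(g/n)|x|^2$. As $g/n\leq\frac14$, Theorem \ref{thm:balanced} applies. Optimality is shown in Example \ref{ex:classical}.
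\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Balancing the moment map}

In this subsection, $G$ is connected and $U$ is a symplectic $G$-module. The word \emph{normal} means connected and normal. We will bound the eigenvalues of $\Omega$ by rescaling the summands of $U$.

\begin{lemma}\label{lem:scale}
Let $G\neq\{e\}$ and $U^G=0$. Suppose that $\dim G\leq\kappa\dim U$, and that $\dim H<\kappa\codim U^H$ for every normal subgroup $H\neq\{e\},G$. Then $\fa(U,G)$ is $\kappa$-balanced.
\end{lemma}

\begin{proof}
The hypotheses imply that $\g$ acts faithfully. Write $U=U_1\oplus\dots\oplus U_s$, orthogonally for $\omega$, where each $U_j$ is either irreducible or the sum of two dual irreducible Lagrangian submodules. Put $n_j=\dim U_j$. Let $K$ be a maximal compact subgroup of $G$, and choose a $K$-invariant inner product for which these irreducible summands are orthogonal. Define positive semidefinite Hermitian forms on $\g$ by
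\[
h_j(A,B)=\langle q_A|_{U_j},q_B|_{U_j}\rangle .
\]
We fix an auxiliary inner product on $\g$ and regard the $h_j$ as operators.

For $y\in\mathbb R^s$, multiply the inner product on $U_j$ by $e^{-y_j/2}$. The induced inner product on $\g\simeq\fa(U,G)$ is then $h(y)=\sum_je^{y_j}h_j$. The corresponding form $\Omega$ is $K$-invariant. It is also block diagonal for the irreducible summands, so it is scalar on each of them.

If $U_j$ has two irreducible summands, then $q_A|_{U_j}$ consists of two off-diagonal blocks that are transposes of one another. So $\Omega$ has the same trace on the two summands. In all cases, therefore, $\Omega$ is a scalar $\kappa_j(y)$ on $U_j$. Taking the trace on $U_j$ gives
\[
n_j\kappa_j(y)=e^{y_j}\tr\big(h(y)^{-1}h_j\big)=\frac{\partial}{\partial y_j}\log\det h(y).
\]
Put
\[
f(y)=\log\det h(y)-\kappa\sum_jn_jy_j .
\]
It is enough to show that $f$ attains a minimum on the orthant where all $y_j\leq0$. At such a point $\partial f/\partial y_j\leq0$ for every $j$, which says that $\kappa_j(y)\leq\kappa$.

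Subtracting $c\geq0$ from all coordinates of $y$ increases $f$ by $c(\kappa\dim U-\dim G)\geq0$. So it suffices to show that $f(y)\to\infty$ as $y\to\infty$ subject to $\max_jy_j=0$.

For $J\subset\{1,\dots,s\}$, let $H_J$ be the identity component of the kernel of the action on $\bigoplus_{j\in J}U_j$. Its Lie algebra is the kernel of $\sum_{j\in J}h_j$, and $\codim U^{H_J}\leq\sum_{j\notin J}n_j$. If $J$ is nonempty, then $H_J\neq G$. By hypothesis there is thus a $\delta>0$ such that
\begin{equation}\label{eq:delta}
\kappa\sum_{j\notin J}n_j-\dim H_J\geq\delta\qquad\text{for every nonempty proper subset }J.
\end{equation}
For $J=\{1,\dots,s\}$ the left side is $0$.

Let $\varepsilon>0$ be a lower bound for the nonzero eigenvalues of all the operators $\sum_{j\in J}h_j$. For $\tau\geq0$, put $J(\tau)=\{j:y_j\geq-\tau\}$, a nonempty set. Since $h(y)\geq e^{-\tau}\sum_{j\in J(\tau)}h_j$, at most $\dim H_{J(\tau)}$ eigenvalues of $h(y)$ are less than $\varepsilon e^{-\tau}$. Therefore
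\[
\log\det h(y)\geq\dim G\cdot\log\varepsilon-\int_0^\infty\dim H_{J(\tau)}\,d\tau .
\]
On the other hand,
\[
-\sum_jn_jy_j=\int_0^\infty\sum_{j\notin J(\tau)}n_j\,d\tau .
\]
The set $J(\tau)$ is proper for $\tau<\max_j|y_j|$. So \eqref{eq:delta} gives
\[
f(y)\geq\dim G\cdot\log\varepsilon+\delta\max_j|y_j|,
\]
as required.
\end{proof}

\begin{proposition}\label{prop:degenerate}
Suppose that $\dim H\leq\kappa\codim U^H$ for every normal subgroup $H$ of $G$. Then $\g$ acts faithfully, and $\fa(U,G)$ has a $\kappa$-balanced degeneration. If the inequality is strict for all $H\neq\{e\}$, then $\fa(U,G)$ is itself $\kappa'$-balanced for some $\kappa'<\kappa$.
\end{proposition}

\begin{proof}
Faithfulness is clear. We may assume that $G\neq\{e\}$. We may also assume that $U^G=0$, since the forms $q_A$ do not involve $U^G$. The pair $(\dim H,\codim U^H)$ takes finitely many values, so the last statement follows from Lemma \ref{lem:scale}.

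For the remaining statement we use induction on $\dim G$. By Lemma \ref{lem:scale}, we may assume that $\dim H=\kappa\codim U^H$ for some normal $H\neq\{e\},G$. Choose a normal subgroup $H'$, commuting with $H$, such that $\g=\h\oplus\h'$. Put $U''=U^H$, and let $U'$ be its symplectic complement.

Both $(U',H)$ and $(U'',H')$ satisfy the hypothesis. Indeed, a normal subgroup $L$ of $H$ or of $H'$ is normal in $G$. If $L\subset H$, then $\codim_{U'}(U')^L=\codim U^L$. If $L\subset H'$, then
\[
\kappa\codim_{U''}(U'')^L=\kappa\codim U^{HL}-\kappa\codim U^H\geq\dim HL-\dim H=\dim L .
\]

For $A\in\h$ the form $q_A$ involves only $U'$. For $A\in\h'$ it is the sum of a form on $U'$ and a form on $U''$. Scale $U'$ by a parameter tending to $0$. In the Grassmannian, $\fa(U,G)$ then tends to $\fa(U',H)\oplus\fa(U'',H')$. By induction, each of the two summands has a $\kappa$-balanced degeneration. Their direct sum is a $\kappa$-balanced degeneration of $\fa(U,G)$.
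\end{proof}

\subsection{The shell and its quotient}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $U=V\oplus V^*$ we have $\codim U^H=2\codim V^H$. So we may prove (i) and (ii) for a symplectic module $U$ with $\codim U^H\geq4\dim H$ for all $H$. The moment map depends only on $G^0$. Statement (i) is therefore Proposition \ref{prop:degenerate} with $\kappa=\frac14$, combined with Theorem \ref{thm:balanced}. The shell is irreducible because it is normal and, being a cone, connected.

The passage from (i) to (ii) follows the pattern of \cite{HSS20,HSS24}. By Boutot's theorem \cite{Bou87}, the variety $X=N\git G$ has rational singularities. In particular it is normal and Cohen--Macaulay. The isotropy strata of $X$ are smooth and finite in number, and the Poisson bracket of $X$ restricts to a nondegenerate bracket on each of them; see \cite[Section 3.4]{HSS20} and \cite{May22}.

All strata thus have even dimension, so the complement of the open stratum has codimension at least $2$. The Poisson bivector on the smooth locus $X_{\rm sm}$ is then nondegenerate in codimension $1$, and hence everywhere on $X_{\rm sm}$. Its inverse is a symplectic form $\sigma$ of degree $2$.

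Write $\dim X=2d$. The form $\sigma^d$ generates the canonical module of $X$ and has degree $2d$. So $X$ is Gorenstein with $a$-invariant $-\dim X$, which is the meaning of graded Gorenstein. By \cite[Theorem 6]{Nam01}, a Gorenstein variety with rational singularities and a symplectic form on its smooth locus has symplectic singularities.

For (iii), Proposition \ref{prop:degenerate} shows that $\fa(V\oplus V^*,G^0)$ is $\kappa'$-balanced with $\kappa'<\frac14$. Let $A\neq0$ have rank $\rho$ on $V$, so that $\rho>0$ and $q_A$ has rank $2\rho$. By Lemma \ref{lem:tangent} with $m=0$ and Lemma \ref{lem:trace}, the set of such $A$ has dimension at most $4\kappa'\rho-1<\rho-1$. By \eqref{eq:modular}, $V$ is $2$-modular, and so $N$ is factorial.
\end{proof}

\subsection{Optimality and further consequences}

\begin{example}\label{ex:classical}
Let $G$ be $\GL_n$, $\SO_n$ with $n\geq3$, or $\Sp_{2n}$, and let $V$ be the sum of $k$ copies of the natural module. No nontrivial connected normal subgroup fixes a nonzero vector. So \eqref{eq:main} reads, respectively,
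\[
k\geq2n,\qquad k\geq n-1,\qquad k\geq2n+1 .
\]
The matrices of rank $1$ in $\mathfrak{gl}_n$, of rank $2$ in $\mathfrak{so}_n$ and of rank $1$ in $\mathfrak{sp}_{2n}$ form sets of dimensions $2n-1$, $2n-3$ and $2n$. Their ranks on $V$ are $k$, $2k$ and $k$. By \eqref{eq:modular}, the three inequalities above are necessary for $V$ to be $1$-modular. Hence \eqref{eq:main} is equivalent to $\mu$ being FRS. (That $\mu$ is FRS in these cases is known from \cite{HSS24}.)

For $\GL_n$ and $k=2n-1$, the ratio $\dim V/\dim G$ tends to $2$, and $\mu$ is not FRS. For the standard inner product, $\Omega$ is scalar, so this system of quadrics is semistable by \cite{KN79}. Thus the constants in Theorems \ref{thm:main} and \ref{thm:quadrics} are both optimal.
\end{example}

\begin{corollary}
Suppose that $V$ contains a submodule $V_1\oplus V_2$, where each $V_i$ either has a point with finite isotropy group or is the adjoint module of a semisimple group $G$. Then $\mu$ is FRS.
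\end{corollary}

\begin{proof}
Let $H$ be a connected normal subgroup of $G^0$. If $V_i$ has a point with finite isotropy group, then $V_i/V_i^H$ contains an $H$-orbit of dimension $\dim H$. If $V_i=\g$ is semisimple, then $\g^H\cap\h=0$. In both cases $\codim_{V_i}V_i^H\geq\dim H$, so \eqref{eq:main} holds.
\end{proof}

If the constant in \eqref{eq:main} is doubled, the jet schemes themselves have rational singularities.

\begin{proposition}
If $\codim V^H\geq4\dim H$ for every connected normal subgroup $H$ of $G^0$, then every jet scheme of $N$ is a complete intersection with rational singularities.
\end{proposition}

\begin{proof}
A degeneration of a system $\fa$ induces one of $\fa_m$. By Proposition \ref{prop:degenerate} and Lemma \ref{lem:open}, it suffices to show that $\fa_m$ is FRS when $\fa$ is $\frac18$-balanced.

Write elements of $U_R$ as $x=\sum_ax_at^a$. The system $\fa_m$ is spanned by the forms $\sum_{a+b=k}q(x_a,y_b)$ with $q\in\fa$ and $0\leq k\leq m$. Scale the coefficient of $t^a$ by $\varepsilon^{a^2}$ and let $\varepsilon\to0$. In the limit, only the terms with $|a-b|\leq1$ remain.

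Give $U_R=U^{m+1}$ the orthogonal sum inner product, and let $\Omega'$ be the Hermitian form of the limit system. Forms belonging to different $k$ are orthogonal. Those with $k=2a$ contribute $\Omega(x_a)$ to $\Omega'(x)$. Those with $k=2a+1$ contribute $\frac12\Omega(x_a)+\frac12\Omega(x_{a+1})$. Hence $\Omega'(x)\leq2\sum_a\Omega(x_a)\leq\frac14|x|^2$, and Theorem \ref{thm:balanced} applies.
\end{proof}

\section{The case of $G$ simple}\label{sec:simple}

We now prove Theorem \ref{thm:simple}. In large rank, only one family of irreducible modules lies in the range $\dim G<\dim V<2\dim G$, namely the traceless symmetric matrices for $\SO_n$. Their shells are known to be irreducible, normal complete intersections \cite{BPV90,Pan94}. To show that they do not have rational singularities, we adapt a construction of commuting matrices that goes back to Guralnick \cite{Gur92} and was applied to jet schemes by Sethuraman and \v{S}ivic \cite{SS09}.

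\begin{proposition}\label{prop:sym}
For $n\geq49$, the moment map of the $\SO_n$-module of traceless symmetric matrices is not FRS.
\end{proposition}

\begin{proof}
Adding a trivial summand does not affect the statement, so let $V$ be the space of all self-adjoint operators on $\C^n$. Then $N$ is the scheme of commuting pairs $(X,Y)\in V\times V$. Put $s=\dim V$ and $g=\dim\SO_n$, so that $s-g=n$. The tangent space of $N$ at $(X,Y)$ has dimension $2s-g+\dim\g_{(X,Y)}$, where $\g_{(X,Y)}$ is the isotropy algebra.

Suppose that $\mu$ is FRS. By Theorem \ref{thm:mustata}, the first jet scheme of $N$ is irreducible, of dimension $2(2s-g)=2s+2n$. We will find a subset of at least this dimension over which $X$ is nilpotent. This is a contradiction, since the nilpotency of $X$ defines a proper closed subset.

Write $n=3a+b$ with $b\in\{10,11,12\}$. Then $a\geq13$. Identify $\C^n$ with
\[
\big(\C^a\otimes\C[z]/(z^3)\big)\oplus\C^b .
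\]
We use the standard symmetric forms on $\C^a$ and $\C^b$, and we pair two elements of $\C[z]/(z^3)$ by taking the coefficient of $z^2$ in their product. Let $X$ be multiplication by $z$ on the first summand and zero on the second. It is self-adjoint and nilpotent.

The operators commuting with $X$ are the block matrices
\[
\begin{pmatrix}P_0+P_1z+P_2z^2&z^2B\\ C\circ\operatorname{ev}_0&D\end{pmatrix}.
\]
Here the $P_i$ are $a\times a$, $B$ is $a\times b$, $C$ is $b\times a$, $D$ is $b\times b$, and $\operatorname{ev}_0$ sets $z=0$. Taking the adjoint transposes $D$ and the $P_i$, and replaces $(B,C)$ by $(C^T,B^T)$. Hence
\[
\dim\g_X=3\tbinom a2+ab+\tbinom b2 .
\]

Let $\fr$ be the space of these matrices with $P_0=0$ and $D=0$. It has dimension $2a^2+2ab$. Write $\fr=\fr_+\oplus\fr_-$ for its decomposition into self-adjoint and skew-adjoint parts. In a product of two elements of $\fr$, only the block $P_2$ can be nonzero. A commutator of elements of $\fr_+$ and $\fr_-$ is self-adjoint, so it lies in a fixed space of dimension $\binom{a+1}2$. Consequently
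\[
Z=\{(Y,A)\in\fr_+\times\fr_-:[Y,A]=0\}
\]
has dimension at least $2a^2+2ab-\binom{a+1}2$.

Stratify $\fr_+$ by the dimension of the fibers of $Z\to\fr_+$. We obtain a locally closed subset $S\subset\fr_+$ and an integer $k$ such that $\dim S+k=\dim Z$ and $\dim\g_{(X,Y)}\geq k$ for all $Y\in S$. The subset $G\cdot(\{X\}\times S)$ of $N$ has dimension at least $g-\dim\g_X+\dim S$. The tangent spaces of $N$ along it have dimension at least $2s-g+k$. Their union therefore has dimension at least
\[
2s+\dim Z-\dim\g_X\ \geq\ 2s+ab+a-\tbinom b2 .
\]
The right side is at least $2s+2n$ if and only if $a(b-5)\geq b(b+3)/2$. For $b=10,11,12$ this reads $5a\geq65$, $6a\geq77$ and $7a\geq90$. All three hold because $a\geq13$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
If $\dim V\geq2\dim G$, then $V^G=0$ and Theorem \ref{thm:main} applies. Conversely, suppose that $\mu$ is FRS and that $\dim V<2\dim G$. By \eqref{eq:nec}, $\dim V>\dim G$.

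The group $G$ is classical of rank $l\geq25$. So $2\dim G$ is at most $l^3/8$ in type $A$, and at most $l^3$ in the other types. The nontrivial irreducible modules within these bounds are, up to duality, the natural module, the nontrivial irreducible constituents of its symmetric and exterior squares, and the adjoint module. See \cite[Theorem 5.1]{Lub01}, whose list in large characteristic is the list over $\C$.

Among these, the only module with $\dim V>\dim G$ is the traceless symmetric square for $\g=\mathfrak{so}_n$. Here $n\geq50$, so Proposition \ref{prop:sym} gives a contradiction.
\end{proof}

\section{The case of quivers}\label{sec:quiver}

Let $V$ be the space of representations of $Q$ of dimension $d$, and let $G=\prod_i\GL_{d_i}/\C^\times$. Let $\ell_i$ be the number of loops at $i$. For $i\neq j$, let $a_{ij}$ be the number of arrows joining $i$ and $j$ in either direction. Then
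\[
(d,\epsilon_i)=2d_i-2\ell_id_i-\sum_{j\neq i}a_{ij}d_j .
\]

\begin{proof}[Proof of Theorem \ref{thm:quiver}]
We verify \eqref{eq:main}. A connected normal subgroup $H$ of $G$ has Lie algebra $\bigoplus_{i\in J}\mathfrak{sl}_{d_i}\oplus\mathfrak s$, where $J$ is a set of vertices and $\mathfrak s$ is central. Call two vertices equivalent if each element of $\mathfrak s$ has the same scalar at both. If there are $c$ equivalence classes, then $\dim\mathfrak s\leq c-1$.

A loop at $i\in J$ contributes $d_i^2-1$ to $\codim V^H$. An arrow joining $i\neq j$ contributes $d_id_j$ if one of its ends is in $J$, or if its ends are inequivalent. Assign the contribution of each loop to its vertex, and divide that of every other arrow equally between its two ends. Let $w_i$ be the total assigned to $i$. Put $u_i=w_i-2(d_i^2-1)$ for $i\in J$, and $u_i=w_i$ for $i\notin J$. Then
\[
\codim V^H-2\dim H=\sum_iu_i-2\dim\mathfrak s .
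\]

For $i\in J$ we have $w_i=d_i^2-\frac12d_i(d,\epsilon_i)-\ell_i$. If $i\in J$ and $\ell_i\leq1$, the hypothesis gives $w_i\geq2d_i^2$, so $u_i\geq2$. If $i\notin J$ or $\ell_i\geq2$, then $u_i\geq0$. In this last situation, $u_i\geq\frac12d_id_j\geq2$ whenever $i$ is joined to an inequivalent vertex $j$.

Thus all $u_i$ are nonnegative, which settles the case $c=1$. If $c\geq2$, then each class contains a vertex joined to an inequivalent one, because $Q$ is connected. Hence $\sum_iu_i\geq2c>2\dim\mathfrak s$. So \eqref{eq:main} holds, and Theorem \ref{thm:main} completes the proof.
\end{proof}

\begin{thebibliography}{CSYZ26}

\bibitem[AA16]{AA16} A. Aizenbud and N. Avni, \emph{Representation growth and rational singularities of the moduli space of local systems}, Invent. Math. \textbf{204} (2016), 245--316.

\bibitem[AVE67]{AVE67} E. M. Andreev, \`E. B. Vinberg, and A. G. \`Elashvili, \emph{Orbits of greatest dimension in semi-simple linear Lie groups}, Funct. Anal. Appl. \textbf{1} (1967), 257--261.

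\bibitem[Avr81]{Avr81} L. L. Avramov, \emph{Complete intersections and symmetric algebras}, J. Algebra \textbf{73} (1981), 248--263.

\bibitem[Bar98]{Bar98} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. \textbf{134} (1998), 335--361.

\bibitem[Bou87]{Bou87} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987), 65--68.

\bibitem[BPV90]{BPV90} J. P. Brennan, M. V. Pinto, and W. V. Vasconcelos, \emph{The Jacobian module of a Lie algebra}, Trans. Amer. Math. Soc. \textbf{321} (1990), 183--196.

\bibitem[Bud21]{Bud21} N. Budur, \emph{Rational singularities, quiver moment maps, and representations of surface groups}, Int. Math. Res. Not. IMRN (2021), 11782--11817.

\bibitem[CSYZ26]{CSYZ26} I. Coman, M. Shim, M. Yamazaki, and Y. Zhou, \emph{Chiralization of quiver varieties}, arXiv:2606.23807.

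\bibitem[Der22]{Der22} H. Derksen, \emph{The $G$-stable rank for tensors and the cap set problem}, Algebra Number Theory \textbf{16} (2022), 1071--1097.

\bibitem[Elk78]{Elk78} R. Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. \textbf{47} (1978), 139--147.

\bibitem[GH24]{GH24} I. Glazer and Y. I. Hendel, \emph{On singularity properties of word maps and applications to probabilistic Waring type problems}, Mem. Amer. Math. Soc. \textbf{299} (2024).

\bibitem[Gur92]{Gur92} R. M. Guralnick, \emph{A note on commuting pairs of matrices}, Linear and Multilinear Algebra \textbf{31} (1992), 71--75.

\bibitem[HB10]{HB10} D. R. Heath-Brown, \emph{Zeros of systems of $\mathfrak p$-adic quadratic forms}, Compos. Math. \textbf{146} (2010), 271--287.

\bibitem[HSS20]{HSS20} H.-C. Herbig, G. W. Schwarz, and C. Seaton, \emph{Symplectic quotients have symplectic singularities}, Compos. Math. \textbf{156} (2020), 613--646; arXiv:1706.02089.

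\bibitem[HSS24]{HSS24} H.-C. Herbig, G. W. Schwarz, and C. Seaton, \emph{When does the zero fiber of the moment map have rational singularities?}, Geom. Topol. \textbf{28} (2024), 3475--3510; arXiv:2108.07306.

\bibitem[Kap19]{Kap19} G. Kapon, \emph{Singularity properties of graph varieties}, preprint (2019).

\bibitem[KN79]{KN79} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem[LW54]{LW54} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem[L\"ub01]{Lub01} F. L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. \textbf{4} (2001), 135--169.

\bibitem[May22]{May22} M. Mayrand, \emph{Stratification of singular hyperk\"ahler quotients}, Complex Manifolds \textbf{9} (2022), 261--284.

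\bibitem[Mus01]{Mus01} M. Musta\c{t}\u{a}, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. \textbf{145} (2001), 397--424.

\bibitem[Nam01]{Nam01} Y. Namikawa, \emph{Extension of $2$-forms and symplectic varieties}, J. Reine Angew. Math. \textbf{539} (2001), 123--147.

\bibitem[Pan94]{Pan94} D. I. Panyushev, \emph{The Jacobian modules of a representation of a Lie algebra and geometry of commuting varieties}, Compositio Math. \textbf{94} (1994), 181--199.

\bibitem[Ros18]{Ros18} T. Rossmann, \emph{The average size of the kernel of a matrix and orbits of linear groups}, Proc. Lond. Math. Soc. \textbf{117} (2018), 574--616.

\bibitem[S\v{S}09]{SS09} B. A. Sethuraman and K. \v{S}ivic, \emph{Jet schemes of the commuting matrix pairs scheme}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3953--3967.

\bibitem[Ver24]{Ver24} T. Vernet, \emph{Rational singularities for moment maps of totally negative quivers}, Transform. Groups (2024), doi:10.1007/s00031-024-09873-0; arXiv:2209.14791.

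\end{thebibliography}

\end{document}
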